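\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sca}[2]{\langle #1,#2\rangle}

\title{Isotropic matrix chaos as a spherical average of scalar chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chevillard, Rhodes and Vargas on Gaussian
multiplicative chaos for symmetric isotropic matrices. The matrix measure is identified with
an integral of rank-one projections against a scalar chaos, and no random matrix theory is
needed. The proof also yields exact equivalents for the integer moments.
\end{abstract}

\section{Introduction}

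Gaussian multiplicative chaos goes back to Kahane \cite{Kah}, who made sense, as a random
measure, of the exponential of a Gaussian field with logarithmic correlations. One of his aims
was the lognormal model of dissipation in turbulence; later applications are surveyed in
\cite{RV}. In order to model the stretching of vorticity, Chevillard, Robert and Vargas
\cite{CheRob} exponentiated a field of symmetric Gaussian matrices instead of a scalar field.
The corresponding matrix-valued measure was constructed by Chevillard, Rhodes and Vargas
\cite{CRV}, who also determined the scaling of its moments. Their proof starts from the joint
density of several correlated matrices, diagonalizes them, and analyzes integrals of
Harish-Chandra--Itzykson--Zuber type, in turn for the moment of order two and for higher
moments. We know of no other proof. The recent non-Abelian chaos of Baverez \cite{Bav} is a
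different, non-Gaussian, model.

The aim of this note is to reduce the matrix theory to the scalar one. If a symmetric matrix
$X$ has a well separated top eigenvalue, then $e^X$ and the spherical average
\begin{equation}\label{eq:Phi}
\Phi(X)=\int_S \Pi_u\, e^{\sca{u}{Xu}}\,du,\qquad \Pi_u=u\,{}^tu,
\end{equation}
are both close to multiples of the projection on the top eigenvector. Girsanov's formula shows
that the matrices which carry the chaos are of this kind. We may therefore replace $e^X$ by
$\Phi(X)$, in which only scalars are exponentiated. Apart from dominated convergence, the whole
proof rests on this replacement and on one application of Laplace's method.

Several ingredients have antecedents. The saddle point used below is the one found in
\cite{CRV} in eigenvalue coordinates. The limiting moments obtained there, as integrals over
orthogonal groups, are those of formula \eqref{eq:moment}; what we add is to recognize them as
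moments of a scalar chaos and to compare the two models directly. Indexing scalar objects by a
direction and integrating over the sphere is familiar for branching Brownian motion in $\R^d$
\cite{SBM}, where Laplace's method is used to compare such an integral with a radial quantity
\cite[Theorem 1.4]{BKLMZ}. Moment computations and Girsanov's formula are standard tools of the
scalar theory \cite{Kah,RV,Ber}.

Section \ref{sec:frame} describes the model and states the results, which are proved in Section
\ref{sec:proofs}. Two elementary facts about integrals are proved in the appendix.

\medskip\noindent
Notations: $S$ is the unit sphere of $\R^N$ and $du$ its uniform probability measure. The
identity matrix is $I_N$, and $\|X\|=(\tr X^2)^{1/2}$ for symmetric $X$, so that
$\|X\|\le\tr X$ when $X$ is positive semidefinite. The letter $C$ denotes constants which may
change from line to line and never depend on $\epsilon$ or $\ell$.

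\section{Framework and main results}\label{sec:frame}

We work with the model of \cite{CRV}. Fix integers $d\ge1$ and $N\ge2$, a number
$c\in\,]-1,\frac1{N-1}]$, and a kernel of positive type on $\R^d$,
\[
K(x)=\gamma^2\ln_+\frac{L}{|x|}+g(x),
\]
where $L>0$, $g$ is bounded and continuous, and $m=g(0)$. The cut-off covariance kernels
$K_\epsilon$ satisfy $\sigma_\epsilon^2:=K_\epsilon(0)=\gamma^2(\ln\frac L\epsilon+1)$ and
$K_\epsilon(x)=K(x)$ for $|x|>\epsilon$. Since $|K_\epsilon|\le\sigma_\epsilon^2$, we have as
$\epsilon\to0$, for $x\ne0$,
\begin{equation}\label{eq:K}
\sigma_\epsilon^2\to\infty,\qquad K_\epsilon(x)\to K(x),\qquad
|K_\epsilon(x)|\le\gamma^2\ln_+\frac L{|x|}+C .
\end{equation}
Nothing else about the kernels $K_\epsilon$ will be used.

Let $(X^\epsilon(x))_{x\in\R^d}$ be a measurable centered Gaussian field of symmetric
$N\times N$ matrices with
\[
E[X^\epsilon_{i,i}(x)X^\epsilon_{j,j}(y)]=\big((1+c)\delta_{i,j}-c\big)K_\epsilon(x-y),\qquad
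E[X^\epsilon_{i,j}(x)X^\epsilon_{i,j}(y)]=\tfrac{1+c}2K_\epsilon(x-y)\quad(i<j),
\]
all other covariances between entries on or above the diagonal being zero. Equivalently, for
every $u\in S$,
\begin{equation}\label{eq:cov}
E\big[\sca{u}{X^\epsilon(y)u}\,X^\epsilon(x)\big]=K_\epsilon(x-y)H_u,\qquad
H_u:=(1+c)\Pi_u-cI_N .
\end{equation}
The fields $X^\epsilon$ are cut-offs of one and the same field: they are jointly Gaussian and,
for $x\neq y$ and $u\in S$,
\begin{equation}\label{eq:joint}
E\big[\sca{u}{X^{\epsilon'}(y)u}\,X^\epsilon(x)\big]\underset{\epsilon,\epsilon'\to0}{\longrightarrow}K(x-y)H_u .
\end{equation}

\begin{rem}
The joint law of the $X^\epsilon$ is left implicit in \cite{CRV}, where it enters through the
limit of $E[\tr (M^\epsilon(A)M^{\epsilon'}(A))]$. Some such convention is unavoidable: for
independent $X^\epsilon$, a limit in \eqref{eq:L2} below would be deterministic, contradicting
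\eqref{eq:second}. Condition \eqref{eq:joint} holds for cut-offs with independent increments in
$\epsilon$, where the left-hand side is $K_{\max(\epsilon,\epsilon')}(x-y)H_u$, and for
convolutions of a single field with a compactly supported mollifier.
\end{rem}

Set
\[
n=\frac{N-1}2,\qquad \kappa=\frac{\Gamma(N/2)}{\Gamma(1/2)(1+c)^{n}},\qquad
\zeta(k)=\Big(d+\frac{\gamma^2}2\Big)k-\frac{\gamma^2}2k^2 .
\]
For a bounded Borel set $A\subset\R^d$, the regularized matrix chaos is
\[
M^\epsilon(A)=\frac1{c_\epsilon}\int_Ae^{X^\epsilon(x)}\,dx,\qquad
c_\epsilon=\frac{\sigma_\epsilon^{2n}\,e^{\sigma_\epsilon^2/2}}{N\kappa}.
\]

\begin{theorem}[Chevillard, Rhodes and Vargas \cite{CRV}]\label{th:CRV}
Assume $0<\gamma^2<d$. There is a random symmetric matrix $M$ of locally finite signed measures
on $\R^d$ such that, for every bounded Borel set $A$,
\begin{equation}\label{eq:L2}
E\big[\tr (M^\epsilon(A)-M(A))^2\big]\underset{\epsilon\to0}{\longrightarrow}0 .
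\end{equation}
With $V=\int_{B(0,1)^2}|y-y'|^{-\gamma^2}dy\,dy'$, it satisfies
\begin{equation}\label{eq:second}
E\big[\tr M(B(0,\ell))^2\big]\underset{\ell\to0}{\sim}
N^2V\kappa\, e^{\gamma^2\ln L+m}\,\frac{\ell^{2d-\gamma^2}}{(\gamma^2\ln\frac1\ell)^{n}},
\end{equation}
and, for every integer $k$ with $2\le k<2d/\gamma^2$,
\begin{equation}\label{eq:zeta}
\frac{\ln E\big[\tr M(B(0,\ell))^k\big]}{\ln\ell}\underset{\ell\to0}{\longrightarrow}\zeta(k).
\end{equation}
\end{theorem}

Here and below, $\tr M^k$ means $\tr(M^k)$. It is no harder to prove a more precise statement.
Consider the scalar measures on $\R^d\times S$
\[
\mu^\epsilon(dx,du)=e^{\sca{u}{X^\epsilon(x)u}-\sigma_\epsilon^2/2}\,dx\,du .
\]

\begin{theorem}\label{th:main}
Assume $0<\gamma^2<d$. There is a random positive Radon measure $\mu$ on $\R^d\times S$, the
limit of the $\mu^\epsilon$, such that
\begin{equation}\label{eq:M}
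M(A)=N\int_{A\times S}\Pi_u\,\mu(dx,du)
\end{equation}
has the following properties for every integer $k$ with $2\le k<2d/\gamma^2$. For every bounded
Borel set $A$, $E\|M^\epsilon(A)-M(A)\|^k\to0$ as $\epsilon\to0$. Moreover
\begin{equation}\label{eq:equiv}
E\big[\tr M(B(0,\ell))^k\big]\underset{\ell\to0}{\sim}
C_k\,\frac{\ell^{\zeta(k)}}{(\gamma^2\ln\frac1\ell)^{n(k-1)}},
\end{equation}
where
\[
C_k=N^k\kappa^{k-1}k^{-n(k-2)}\int_{B(0,1)^k}\prod_{i<j}\frac{L^{\gamma^2}e^m}{|y_i-y_j|^{\gamma^2}}\,dy_1\cdots dy_k\in\,]0,\infty[.
\]
\end{theorem}

Theorem \ref{th:CRV} follows: the case $k=2$ gives \eqref{eq:L2} and \eqref{eq:second}, and
taking logarithms in \eqref{eq:equiv} gives \eqref{eq:zeta}. The equivalent \eqref{eq:equiv}
also confirms, for integer orders, the logarithmic correction conjectured in \cite{CRV}.

\section{Proofs}\label{sec:proofs}

We write $t=\sigma_\epsilon^2$ and take $\epsilon$ small enough that $t\ge1$. The integer $k$
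satisfies $2\le k<2d/\gamma^2$. For $a\ge0$ and $p\in\{0,1\}$, let
\[
J_p(a)=\int_S\sca uv^{2p}\,e^{-a(1-\sca uv^2)}\,du,
\]
which does not depend on $v\in S$. The case $k=2$ of Lemma \ref{lem:laplace} in the appendix,
together with the continuity and positivity of $J_p$, gives
\begin{equation}\label{eq:J}
J_p((1+c)s)\underset{s\to\infty}{\sim}\kappa s^{-n},\qquad
C^{-1}(1+a)^{-n}\le J_p(a)\le C(1+a)^{-n}.
\end{equation}

\subsection{The matrix exponential and its spherical substitute}

For a symmetric matrix $X$, with $\Phi$ as in \eqref{eq:Phi}, define the relative error
\[
\eta_t(X)=\frac{\|\kappa t^{-n}e^X-\Phi(X)\|}{\tr\Phi(X)} .
\]

\begin{lemma}\label{lem:eta}
(i) For all $t\ge1$ and all $X$, we have $\eta_t(X)\le C(1+\|X\|/t)^n$.

(ii) If $t\to\infty$ and $X/t\to H_w$ for some $w\in S$, then $\eta_t(X)\to0$.
\end{lemma}

\begin{proof}
Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $X$ and let $v$ be a unit eigenvector
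for $\lambda_1$. The matrix $Q=\kappa^{-1}t^ne^{-\lambda_1}\Phi(X)$ is positive semidefinite,
and
\[
\eta_t(X)=\frac{\|e^{X-\lambda_1I_N}-Q\|}{\tr Q}.
\]
For $u\in S$, the number $\lambda_1-\sca u{Xu}$ lies between
$(\lambda_1-\lambda_2)(1-\sca uv^2)$ and $(\lambda_1-\lambda_N)(1-\sca uv^2)$. Hence
\begin{equation}\label{eq:sandwich}
\kappa^{-1}t^nJ_1(\lambda_1-\lambda_N)\le\sca v{Qv}\le\tr Q\le\kappa^{-1}t^nJ_0(\lambda_1-\lambda_2).
\end{equation}
We have $\eta_t(X)\le1+\sqrt N/\tr Q$ and $\lambda_1-\lambda_N\le2\|X\|$, so (i) follows from
\eqref{eq:sandwich} and \eqref{eq:J}.

The eigenvalues of $H_w$ are $1,-c,\dots,-c$. In case (ii), therefore,
$\lambda_1-\lambda_j\sim(1+c)t$ for all $j\ge2$. This gives
$\|e^{X-\lambda_1I_N}-\Pi_v\|\to0$. By \eqref{eq:J}, it also shows that both ends of
\eqref{eq:sandwich} tend to $1$. Thus $\tr Q\to1$ and
\[
\|Q-\Pi_v\|^2\le(\tr Q)^2-2\sca v{Qv}+1\to0 . \qedhere
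\]
\end{proof}

\subsection{Construction of the scalar chaos}

By \eqref{eq:cov}, the scalar field $\sca u{X^\epsilon(x)u}$ has covariance
$K_\epsilon(x-y)\rho(u,v)$, where
\[
\rho(u,v)=\sca v{H_uv}=1-(1+c)(1-\sca uv^2)\in[-1,1].
\]
Its variance is $t$, so $E\mu^\epsilon=dx\,du$, and the $k$-point function of $\mu^\epsilon$ is
\[
G_\epsilon=\exp\Big(\sum_{1\le i<j\le k}K_\epsilon(x_i-x_j)\rho(u_i,u_j)\Big).
\]
Let $G$ be the same expression with $K$ in place of $K_\epsilon$. By \eqref{eq:K}, for distinct
$x_i$ in a given bounded set,
\begin{equation}\label{eq:dom}
G_\epsilon\to G,\qquad G_\epsilon\le C\prod_{i<j}|x_i-x_j|^{-\gamma^2},
\end{equation}
and this bound is integrable by Lemma \ref{lem:int}.

\begin{lemma}\label{lem:mu}
There is a random positive Radon measure $\mu$ on $\R^d\times S$ such that
$\mu^\epsilon(f)\to\mu(f)$ in $L^k$ for every bounded Borel function $f$ with bounded support.
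For such functions,
\begin{equation}\label{eq:kpoint}
E[\mu(f_1)\cdots\mu(f_k)]=\int G\,\prod_{i=1}^kf_i(x_i,u_i)\,dx_i\,du_i .
\end{equation}
\end{lemma}

\begin{proof}
Take $f\ge0$, let $Z_\epsilon=\mu^\epsilon(f)$, and let $\Lambda$ be the right-hand side of
\eqref{eq:kpoint} with all $f_i=f$. By \eqref{eq:dom}, $E[Z_\epsilon^k]\to\Lambda$. The mixed
moment $E[Z_\epsilon^{k-1}Z_{\epsilon'}]$ is given by the same integral, with $G$ replaced by a
positive function which tends to $G$ almost everywhere as $\epsilon,\epsilon'\to0$, by
\eqref{eq:K} and \eqref{eq:joint}. By Fatou's lemma, its lower limit is at least $\Lambda$.
Since
\[
|a-b|^k\le(a-b)(a^{k-1}-b^{k-1})=a^k+b^k-a^{k-1}b-ab^{k-1}\qquad(a,b\ge0),
\]
the family $(Z_\epsilon)$ is Cauchy in $L^k$. By linearity, the same holds for signed $f$.

The limit is realized by a measure in the usual way. A diagonal extraction gives a sequence
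$\epsilon_j\to0$ along which $\mu^{\epsilon_j}(h)$ converges almost surely for all $h$ in a
countable family of $C_c(\R^d\times S)$ that determines vague convergence. Let $\mu$ be the
almost sure vague limit. Then $\mu(h)$ is the $L^k$ limit of $\mu^\epsilon(h)$ for every
$h\in C_c$, and so $E\mu=dx\,du$. The bound
\[
E|\mu^\epsilon(f)-\mu(f)|\le E|\mu^\epsilon(h)-\mu(h)|+2\int|f-h|\,dx\,du
\]
and the density of $C_c$ in $L^1$ identify the limit for general $f$. Finally,
\eqref{eq:kpoint} holds for $\mu^\epsilon$ and $G_\epsilon$, and it passes to the limit by
H\"older's inequality and \eqref{eq:dom}.
\end{proof}

\subsection{Convergence of the matrix chaos}\label{sec:conv}

Define $M$ by \eqref{eq:M}, and let
\[
\widetilde M^\epsilon(A)=N\int_{A\times S}\Pi_u\,\mu^\epsilon(dx,du)
=Ne^{-t/2}\int_A\Phi(X^\epsilon(x))\,dx .
\]
Lemma \ref{lem:mu}, applied to each entry, gives $\widetilde M^\epsilon(A)\to M(A)$ in $L^k$.
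Since $1/c_\epsilon=Ne^{-t/2}\kappa t^{-n}$, the definition of $\eta_t$ gives
\[
\|M^\epsilon(A)-\widetilde M^\epsilon(A)\|\le NR_\epsilon,\qquad
R_\epsilon:=\int_{A\times S}\eta_t(X^\epsilon(x))\,\mu^\epsilon(dx,du).
\]
It remains to show that $E[R_\epsilon^k]\to0$.

Recall Girsanov's formula: if $(U,Y)$ is a centered Gaussian vector with $Y$ real valued, and
$F\ge0$ is measurable, then $E[F(U)e^Y]=e^{E[Y^2]/2}E[F(U+E[YU])]$. Write $R_\epsilon^k$ as an
integral over $(A\times S)^k$. By the arithmetic-geometric mean inequality and symmetry, the
integral does not decrease if $\prod_i\eta_t(X^\epsilon(x_i))$ is replaced by
$\eta_t(X^\epsilon(x_1))^k$. Now apply Girsanov's formula with $U=X^\epsilon(x_1)$ and
$Y=\sum_j\sca{u_j}{X^\epsilon(x_j)u_j}$. The matrix $U$ has the law of $\sqrt t\,\Omega$, where
$\Omega$ is a Gaussian matrix whose law depends only on $N$ and $c$. By \eqref{eq:cov} we obtain
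\[
E[R_\epsilon^k]\le\int_{(A\times S)^k}G_\epsilon\,
E\big[\eta_t(\sqrt t\,\Omega+D_\epsilon)^k\big]\prod_{i=1}^kdx_i\,du_i,\qquad
D_\epsilon=tH_{u_1}+\sum_{j=2}^kK_\epsilon(x_1-x_j)H_{u_j}.
\]
As $|K_\epsilon|\le t$, we have $\|D_\epsilon\|\le Ct$, so Lemma \ref{lem:eta}(i) bounds
$\eta_t(\sqrt t\,\Omega+D_\epsilon)$ by $C(1+\|\Omega\|)^n$. For fixed distinct $x_i$, the
numbers $K_\epsilon(x_1-x_j)$ stay bounded. Hence $(\sqrt t\,\Omega+D_\epsilon)/t\to H_{u_1}$,
and $\eta_t(\sqrt t\,\Omega+D_\epsilon)\to0$ by Lemma \ref{lem:eta}(ii). By \eqref{eq:dom} and
dominated convergence, $E[R_\epsilon^k]\to0$. This proves that $M^\epsilon(A)\to M(A)$ in $L^k$.

\begin{rem}
The same argument applies to $k=1$, with $G_\epsilon=1$. As
$E[\widetilde M^\epsilon(A)]=|A|I_N$, it shows that $E[e^{X^\epsilon(x)}]/c_\epsilon\to I_N$.
By isotropy $E[e^{X^\epsilon(x)}]$ is a multiple of $I_N$, so the theorems are unchanged if
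$c_\epsilon$ is replaced by the exact constant for which $E[M^\epsilon(A)]=|A|I_N$.
\end{rem}

\subsection{Computation of the moments}

Since $\tr(\Pi_{u_1}\cdots\Pi_{u_k})=\sca{u_1}{u_2}\sca{u_2}{u_3}\cdots\sca{u_k}{u_1}$,
formulas \eqref{eq:M} and \eqref{eq:kpoint} give
\begin{equation}\label{eq:moment}
E\big[\tr M(A)^k\big]=N^k\int_{(A\times S)^k}\sca{u_1}{u_2}\cdots\sca{u_k}{u_1}\,G\,
\prod_{i=1}^kdx_i\,du_i .
\end{equation}
Take $A=B(0,\ell)$ with $2\ell\le L$, and put $x_i=\ell y_i$ and $s=\gamma^2\ln\frac1\ell$. Then
\[
K_{ij}:=K(x_i-x_j)=s+\gamma^2\ln\frac L{|y_i-y_j|}+g(\ell(y_i-y_j)).
\]
Using the expression of $\rho$ and the identity $\zeta(k)=dk-\gamma^2k(k-1)/2$, we rewrite
\eqref{eq:moment} as
\[
E\big[\tr M(B(0,\ell))^k\big]=N^k\ell^{\zeta(k)}\int_{B(0,1)^k}W_\ell(y)
\prod_{i<j}\frac{L^{\gamma^2}e^{g(\ell(y_i-y_j))}}{|y_i-y_j|^{\gamma^2}}\,dy_1\cdots dy_k,
\]
where
\[
W_\ell(y)=\int_{S^k}\sca{u_1}{u_2}\cdots\sca{u_k}{u_1}\,
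e^{-(1+c)\sum_{i<j}K_{ij}(1-\sca{u_i}{u_j}^2)}\,du_1\cdots du_k .
\]
For fixed distinct $y_i$ we have $K_{ij}/s\to1$ as $\ell\to0$, so Lemma \ref{lem:laplace} gives
\[
s^{n(k-1)}W_\ell(y)\to\kappa^{k-1}k^{-n(k-2)}.
\]
For small $\ell$ we also have $K_{ij}\ge s/2$, uniformly in $y$. Keeping only the pairs $(1,j)$
in the exponent and using \eqref{eq:J}, we get
$|W_\ell(y)|\le J_0((1+c)s/2)^{k-1}\le Cs^{-n(k-1)}$. Dominated convergence, justified by Lemma
\ref{lem:int}, now yields \eqref{eq:equiv}. Theorems \ref{th:main} and \ref{th:CRV} are proved.
\qed

\appendix
\section{Appendix: two facts about integrals}

\begin{lemma}\label{lem:laplace}
Let $k\ge2$ and $p\in\{0,1\}$. If $s\to\infty$ and $a_{ij}/s\to1+c$ for all $1\le i<j\le k$,
then
\[
\int_{S^k}\big(\sca{u_1}{u_2}\cdots\sca{u_k}{u_1}\big)^p\,
e^{-\sum_{i<j}a_{ij}(1-\sca{u_i}{u_j}^2)}\,du_1\cdots du_k
\sim\kappa^{k-1}k^{-n(k-2)}s^{-n(k-1)} .
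\]
\end{lemma}

\begin{proof}
The integrand is even in each $u_i$ and invariant under simultaneous rotations. We may
therefore write $u_i=(\sqrt{1-|z_i|^2},z_i)$, with $z_1=0$ and $z_2,\dots,z_k$ in the unit ball
of $\R^{N-1}$, and replace $du_j$ for $j\ge2$ by the probability measure
$\Gamma(N/2)\pi^{-N/2}(1-|z_j|^2)^{-1/2}dz_j$.

Let $\delta=(1+c)/2$. Since $1-\sca{u_1}{u_j}^2=|z_j|^2$, for large $s$ the integrand is at most
$e^{-\delta s\sum_j|z_j|^2}$ in absolute value. The region where some $|z_j|>1/2$ thus
contributes $O(e^{-\delta s/4})$. On the rest, substitute $z_j=w_j/\sqrt s$. For fixed $w$ we
have $\sca{u_i}{u_j}=1-|w_i-w_j|^2/(2s)+O(s^{-2})$. By dominated convergence, the integral
multiplied by $s^{n(k-1)}$ tends to
\[
\Big(\frac{\Gamma(N/2)}{\pi^{N/2}}\Big)^{k-1}\int_{(\R^{N-1})^{k-1}}
e^{-(1+c)\sum_{i<j}|w_i-w_j|^2}\,dw_2\cdots dw_k,\qquad w_1=0.
\]
In each of the $N-1=2n$ coordinates, the quadratic form $\sum_{i<j}(\xi_i-\xi_j)^2$ with
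$\xi_1=0$ equals $k\sum_{j\ge2}\xi_j^2-(\sum_{j\ge2}\xi_j)^2$. Its eigenvalues are
$1,k,\dots,k$, so its determinant is $k^{k-2}$. The Gaussian integral is therefore
$(\pi/(1+c))^{n(k-1)}k^{-n(k-2)}$, which gives the result.
\end{proof}

\begin{lemma}\label{lem:int}
If $k\gamma^2<2d$, the function $\prod_{i<j}|x_i-x_j|^{-\gamma^2}$ is locally integrable on
$(\R^d)^k$.
\end{lemma}

\begin{proof}
It is the geometric mean of the $k$ functions $\prod_{j\ne i}|x_i-x_j|^{-k\gamma^2/2}$,
$1\le i\le k$, and so is at most their arithmetic mean. Each of these is locally integrable:
integrate first in the $x_j$ with $j\ne i$, and use $k\gamma^2/2<d$.
\end{proof}

\end{document}
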